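\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\widetilde X}
\newcommand{\ix}{\bar X}

\begin{document}

\title[The $a^*$-invariant of powers of ideals]{An elementary proof of the asymptotic formula for the $a^*$-invariant of powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

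\begin{abstract}
Let $I$ be an ideal generated in degree $d$ in a standard graded algebra over a field, and let $\phi$ be the projection from the blowup of $I$ to the image of the rational map given by its generators. H\`a proved that $a^*(I^q)-qd$ is, for large $q$, the maximum of the $a^*$-invariants of the stalks of $\phi$. We give a short proof that uses no finiteness or vanishing theorem for cohomology, no free resolution and no spectral sequence. A few more lines give Chardin's corresponding formula for the regularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a standard graded algebra over a field $k$, generated by linear forms $x_0,\dots,x_n$, and put $\m=(x_0,\dots,x_n)$ and $X=\proj R$. The regularity of the powers of a homogeneous ideal $I\subseteq R$ is eventually a linear function of the exponent \cite{CHT,Ko,TW}. For $\m$-primary ideals generated in one degree, Eisenbud and Harris \cite{EH} expressed its constant term through the fibers of the morphism that $I$ defines. This note concerns the extension of their result to all ideals generated in one degree.

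Suppose that $I=(F_0,\dots,F_m)$, with every $F_j$ of degree $d$. Grade the Rees algebra $\R=R[It]$ by $\R_{(p,q)}=(I^q)_{p+qd}\,t^q$, so that $\deg x_j=(1,0)$ and $\deg F_jt=(0,1)$. The subring $S=k[F_0t,\dots,F_mt]$ defines the closed image $\ix=\proj S$ of the rational map $[F_0:\dots:F_m]$, and the blowup $\bx$ of $X$ along $I$ has a projection $\phi:\bx\to\ix$.

For a graded $S$-module $N$ and a point $\wp\in\ix$, let $N_{(\wp)}$ be obtained by inverting the homogeneous elements of $S\setminus\wp$ and taking the part of degree zero. Applied to $\R$ and its grading by $q$, this gives a ring $\R_{(\wp)}$, still graded by $p$ and generated over $\OO_{\ix,\wp}$ by $x_0,\dots,x_n$. It is the homogeneous coordinate ring of the stalk $\bx_\wp=\bx\times_{\ix}\spec\OO_{\ix,\wp}$, called a fiber in \cite{Ha}. With $\wp$ running over the closed points of $\ix$, set
\[
a^*(\phi)=\max_\wp a^*(\R_{(\wp)}),\qquad \reg(\phi)=\max_\wp\reg(\R_{(\wp)}).
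\]
The existence of these maxima will be part of what we prove. Our purpose is to give an elementary proof of the main theorem of H\`a \cite[Theorem 1.2]{Ha}.

\begin{theorem}[Theorem \ref{thm.a}]\label{intro.a}
If $I\subseteq R$ is generated by forms of degree $d$, then
\[
a^*(I^q)=qd+a^*(\phi)\quad\text{for all } q\gg0 .
\]
\end{theorem}

The same method gives the formula for the regularity, which H\`a conjectured \cite[Conjecture 1.1]{Ha} and Chardin proved \cite[Theorem 5.3]{Ch}.

\begin{theorem}[Theorem \ref{thm.reg}]\label{intro.reg}
If $I\subseteq R$ is generated by forms of degree $d$, then
\[
\reg(I^q)=qd+\reg(\phi)\quad\text{for all } q\gg0 .
\]
\end{theorem}

H\`a's proof of Theorem \ref{intro.a} moves sheaf cohomology between $X$, $\bx$ and $\ix$ by Leray spectral sequences and Serre's theorems, and divides into cases; see also \cite{BHT}. The simplest earlier proof we know is Chardin's. It rests on Serre's finiteness theorem over the base ring $S$: the strands $H^i_\m(\R)_{(p,*)}$ are finitely generated $S$-modules and vanish for $p\gg0$. This is obtained in \cite[Theorem 2.1]{Ch} from a free resolution, the local cohomology of a polynomial ring, and the two spectral sequences of a double complex. Chardin then compares the high-degree components of each strand with its localizations.

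We keep that last comparison and remove the finiteness theorem. In place of the local cohomology of $\R$ we use its Koszul cohomology, which is finitely generated simply because $\R$ is Noetherian. The passage between the two needs no finiteness at all. Both the Koszul and the \v Cech complex are tensor products of two-term complexes, and the factors can be exchanged one at a time without changing the top degree of the cohomology. Each exchange comes down to a remark on a direct limit (Lemma \ref{lem.limit}). Chardin's argument does give more, since it treats each local cohomology module separately and ours does not.

Several of the ingredients have appeared before. The description of $a^*$ by Koszul homology (Lemma \ref{lem.a}) is known: see \cite[Theorem 4.1]{Tr} over a field, and \cite[Section 2]{Ch}, where it is recalled over a general base. For the regularity (Lemma \ref{lem.reg}) see \cite[Theorem 1.2]{BCV} and, for complexes, \cite[Section 4]{Ng}. Comparing Koszul and \v Cech cohomology on arbitrary complexes is familiar from the theory of depth \cite{FI}. The finite generation of the Koszul homology of $\R$ underlies the proofs of asymptotic linearity in \cite{CHT,Ko,BCV} and the stabilization of Betti tables in \cite{BCH}. Our contribution is to identify the constant term by this route, with a direct proof of the comparison lemmas. None of these results is assumed below.

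Section \ref{sec.a} contains the whole proof of Theorem \ref{intro.a}. Section \ref{sec.reg} adds what is needed for Theorem \ref{intro.reg}.

\section{Koszul cohomology and $a^*$-invariants}\label{sec.a}

Tensor products are over $R$, maps in complexes preserve degrees, and the maximum or supremum of the empty set is $-\infty$.

\begin{defn}
For any graded $R$-module $M$, let
\[
a^*(M)=\sup\{p \mid H^i_\m(M)_p\ne0 \text{ for some } i\},\qquad
\reg(M)=\sup\{i+p\mid H^i_\m(M)_p\neq0\}.
\]
\end{defn}

For $x\in R_1$, consider the complexes
\[
K(x)=\big[\,R\xrightarrow{\ x\ }R(1)\,\big],\qquad L(x)=\big[\,R\longrightarrow R_x\,\big]
\]
in cohomological degrees $0$ and $1$. Then $K=K(x_0)\otimes\dots\otimes K(x_n)$ is the Koszul complex and $L=L(x_0)\otimes\dots\otimes L(x_n)$ is the \v Cech complex. We use two textbook facts about them, valid for every graded module $M$:
\begin{itemize}
\item $H^i_\m(M)\simeq H^i(L\otimes M)$ as graded modules \cite[Appendix 1]{E};
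\item $\m$ annihilates $H^i(K\otimes M)$ \cite[Proposition 1.6.5]{BH}.
\end{itemize}
The irrelevant ideal of the Noetherian ring $\R_{(\wp)}$ is generated by $x_0,\dots,x_n$, so $L\otimes\R_{(\wp)}$ also computes the local cohomology of that ring. Its $a^*$-invariant and regularity are therefore those of $\R_{(\wp)}$ as a graded $R$-module.

Given a graded $R$-module $V$ and $x\in R_1$, write $\mu_p:V_p\to V_{p+1}$ for multiplication by $x$, and $\lambda_p:V_p\to(V_x)_p$ for the localization map.

\begin{lemma}\label{lem.limit}
Let $a$ be an integer. The maps $\mu_p$ are bijective for all $p>a$ if and only if the maps $\lambda_p$ are bijective for all $p>a$.
\end{lemma}

\begin{proof}
The map $\lambda_p$ is the canonical map from $V_p$ to the direct limit of $V_p\xrightarrow{\mu_p}V_{p+1}\xrightarrow{\mu_{p+1}}\cdots$. This proves ``only if''. The converse follows from $\lambda_{p+1}\mu_p=x\lambda_p$, because $x$ acts bijectively on $V_x$.
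\end{proof}

We record where the Koszul cohomology of $M$ is nonzero in the set
\[
\Sigma(M)=\{(i,p)\mid H^i(K\otimes M)_p\ne0\}.
\]

\begin{lemma}\label{lem.a}
Every graded $R$-module $M$, finitely generated or not, satisfies
\[
a^*(M)=\sup\{p\mid (i,p)\in\Sigma(M)\}.
\]
\end{lemma}

\begin{proof}
For a complex $C$ of graded $R$-modules, let $e(C)$ be the supremum of the degrees $p$ in which $C$ is not exact. We must show that $e(K\otimes M)=e(L\otimes M)$.

For $x\in R_1$, the complex $K(x)\otimes C$ is a shifted mapping cone of $x:C\to C(1)$, so there are exact sequences
\begin{equation}\label{eq.cone}
H^{i-1}(C)_p\xrightarrow{\mu_p}H^{i-1}(C)_{p+1}\to H^i(K(x)\otimes C)_p\to H^i(C)_p\xrightarrow{\mu_p}H^i(C)_{p+1}.
\end{equation}
Hence $e(K(x)\otimes C)\le a$ if and only if $\mu_p$ is bijective on every $H^i(C)$ for all $p>a$. Likewise, $L(x)\otimes C$ is a shifted cone of $C\to C_x$, and $H^i(C_x)=H^i(C)_x$. So $e(L(x)\otimes C)\le a$ if and only if $\lambda_p$ is bijective on every $H^i(C)$ for all $p>a$. By Lemma \ref{lem.limit},
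\[
e(K(x)\otimes C)=e(L(x)\otimes C).
\]
The order of the factors in a tensor product of complexes does not matter up to isomorphism. We may therefore replace $K(x_j)$ by $L(x_j)$ in $K\otimes M$ for $j=0,\dots,n$ in turn, taking for $C$ the product of the other factors, and $e$ never changes.
\end{proof}

It remains to compare $\Sigma$ for the powers and for the stalks. Both can be read from the Koszul cohomology of $\R$.

\begin{proposition}\label{prop.sigma}
For $q\gg0$,
\[
\Sigma\big(I^q(qd)\big)=\bigcup_{\wp}\Sigma(\R_{(\wp)}),
\]
where $\wp$ runs over the closed points of $\ix$. This set is finite.
\end{proposition}

\begin{proof}
Since $\R$ is Noetherian, $W=\bigoplus_iH^i(K\otimes\R)$ is a finitely generated $\R$-module. It is killed by $\m$, and $\R=S+\m\R$, so it is finitely generated over $S$. Thus its direct summands
\[
W^{i,p}=\bigoplus_qH^i(K\otimes\R)_{(p,q)}
\]
are finitely generated graded $S$-modules, and only finitely many of them are nonzero. The functors $N\mapsto N_q$ and $N\mapsto N_{(\wp)}$ are exact on graded $S$-modules, so
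\[
(W^{i,p})_q=H^i\big(K\otimes I^q(qd)\big)_p,\qquad (W^{i,p})_{(\wp)}=H^i\big(K\otimes\R_{(\wp)}\big)_p .
\]
It therefore suffices to check that, for a finitely generated graded $S$-module $N$ and $q\gg0$, we have $N_q\neq0$ if and only if some $N_{(\wp)}\ne0$.

If a power of $S_+$ kills $N$, then $N_q=0$ for $q\gg0$ and every $N_{(\wp)}$ is zero. Suppose that no power of $S_+$ kills $N$. Then $N_q\ne0$ for all $q\gg0$, since $N_{q+1}=S_1N_q$ once $q$ exceeds the degrees of the generators. Moreover, the closed set $V(\Ann N)\subseteq\ix$ is nonempty and so contains a closed point $\wp$. The graded localization of $N$ at $\wp$ is nonzero, and a linear form outside $\wp$ identifies each of its components with $N_{(\wp)}$. Hence $N_{(\wp)}\ne0$.
\end{proof}

\begin{theorem}\label{thm.a}
The maximum $a^*(\phi)$ exists, and $a^*(I^q)=qd+a^*(\phi)$ for all $q\gg0$.
\end{theorem}

\begin{proof}
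Take the largest value of $p$ on both sides of Proposition \ref{prop.sigma}. By Lemma \ref{lem.a}, it is $a^*(I^q(qd))=a^*(I^q)-qd$ on the left and $\max_\wp a^*(\R_{(\wp)})$ on the right.
\end{proof}

If $I$ is nilpotent, then $\ix$ is empty and both sides are $-\infty$. Otherwise $a^*(\phi)$ is an integer, because $H^{n+1}(K\otimes I^q)=(I^q/\m I^q)(n+1)$ is nonzero for every $q$.

\begin{example}
Let $R=k[x,y]$ and $I=(x^4,x^3y,xy^3,y^4)$. Each $\R_{(\wp)}$ is a polynomial ring in one variable over $\OO_{\ix,\wp}$, and $\Sigma(\R_{(\wp)})=\{(1,-1),(2,-2)\}$. For $q\ge2$ we have $I^q=\m^{4q}$, so $\Sigma(I^q(4q))$ is the same set and $a^*(I^q)=4q-1$. For $q=1$, a syzygy of degree $6$ adds the pair $(1,0)$, and $a^*(I)=4$. It comes from the module $W^{1,0}$, which is killed by $S_+$ and so vanishes on every stalk.
\end{example}

\section{Regularity of powers of ideals}\label{sec.reg}

The set $\Sigma(M)$ also determines the regularity. To see this, we separate injectivity from surjectivity in the proof of Lemma \ref{lem.a}.

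\begin{lemma}\label{lem.reg}
Every graded $R$-module $M$ satisfies $\reg(M)=\sup\{i+p\mid(i,p)\in\Sigma(M)\}$.
\end{lemma}

\begin{proof}
Put $r(C)=\sup\{i+p\mid H^i(C)_p\ne0\}$. As before, it is enough to show that $r(K(x)\otimes C)=r(L(x)\otimes C)$. Let $b$ be an integer. By \eqref{eq.cone}, we have $r(K(x)\otimes C)\le b$ if and only if, on every $H^i(C)$, the map $\mu_p$ is bijective for $p>b-i$ and surjective for $p=b-i$. The inequality $r(L(x)\otimes C)\le b$ is the same condition with $\lambda_p$ in place of $\mu_p$.

The two bijectivity conditions are equivalent by Lemma \ref{lem.limit}. When they hold and $p=b-i$, the map $\lambda_{p+1}$ is bijective. The identity $\lambda_{p+1}\mu_p=x\lambda_p$ then shows that $\mu_p$ is surjective if and only if $\lambda_p$ is.
\end{proof}

\begin{theorem}\label{thm.reg}
The maximum $\reg(\phi)$ exists, and $\reg(I^q)=qd+\reg(\phi)$ for all $q\gg0$.
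\end{theorem}

\begin{proof}
Take the largest value of $i+p$ on both sides of Proposition \ref{prop.sigma}, and apply Lemma \ref{lem.reg}.
\end{proof}

\begin{remark}
Theorem \ref{thm.reg} contains \cite[Theorem 1.3]{Ha}, where $X$ is assumed irreducible and the stalks arithmetically Cohen--Macaulay. The bounds
\[
qd+a^*(\phi)\le\reg(I^q)\le qd+a^*(\phi)+\dim R\qquad(q\gg0)
\]
of \cite[Theorem 3.1]{Ha} follow from Theorem \ref{thm.a}, since $H^i_\m(I^q)=0$ for $i>\dim R$.
\end{remark}

\end{document}
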